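\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\bdry}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On the classification of non-coorientable tight contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the coorientability hypothesis from the Giroux--Honda classification of tight contact structures on lens spaces, solid tori and $T^2\times I$. In particular, a lens space carries at most one non-coorientable tight contact structure, and an even continued fraction decides whether it carries one.
\end{abstract}

\maketitle

\section{Introduction}

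Tight contact structures on lens spaces were classified by Giroux \cite{Gi2} and Honda \cite{H1}, following Eliashberg's work on the ball \cite{E} and partial results of Etnyre \cite{Et}. The same two papers treat solid tori and $T^2\times I$, and Li and Zhang \cite{LZ} later counted the tight structures on a solid torus with any number of dividing curves on the boundary. These counts concern contact structures defined by a global $1$--form.

A contact structure need not be of this kind. The space of unoriented contact elements of $S^2$ is $L(4,1)$, and its canonical contact structure is tight but not coorientable. Every non-coorientable $\xi$ becomes coorientable on a double cover, its \emph{orientation cover}. This does not reduce the classification to the known one, since Crombecque \cite{Cr}, who studied non-coorientable structures by means of convex surfaces, discovered that a tight $\xi$ can have an overtwisted orientation cover. For the same reason the problem differs from the study of tight structures which are anti-invariant under an involution \cite{OO,To}, where tightness is required upstairs.

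In this paper we classify the non-coorientable tight contact structures on all lens spaces, and on solid tori and $T^2\times I$ with arbitrary convex boundary. The answer is unlike the cooriented one. There are no signs to choose, a lens space has at most one such structure, and existence is an arithmetic condition. We also decide which of the structures on lens spaces have a tight orientation cover. Infinitely many do not, the first being on $L(4,3)$.

The upper bounds come from Honda's method of peeling off bypasses. The main difficulty is to prove tightness, for which neither fillings nor covers are available in general. We show that if a solid torus has two disjoint bypasses along parallel arcs, and removing one of them leaves a tight manifold, then so does removing the other. This lets us trade a given bypass, in finitely many steps, for one which misses a hypothetical overtwisted disk.

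\medskip
\noindent\textbf{Note.} The passage from an isotopy to a chain of disjoint surfaces is Colin's isotopy discretization \cite{Co}; see also \cite{H3}. Chains of annuli between Legendrian knots were used by Ding and Geiges \cite{DG}. Section \ref{outer} adapts Honda's templates \cite{H1,H1e}. The group $\Z/4$ of Section \ref{slides} is familiar from the topology of line fields \cite{J}.

\section{Statements of results}

Manifolds are oriented, and contact structures are positive plane fields with no orientation assumed. On a manifold with boundary we fix a germ of contact structure which makes the boundary convex, with essential dividing curves, and isotopies fix the boundary. Slopes follow the conventions of \cite{H1}. In particular $L(p,q)$ is $-p/q$ surgery on the unknot.

Let $p>q>0$ be coprime, with $p$ even. There is a unique expansion
\begin{equation}\label{cf}
\frac{p}{p-2q}=b_0+\cfrac{1}{b_1+\cfrac{1}{\ddots+\cfrac{1}{b_{l-1}}}}
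\end{equation}
in which the $b_i$ are nonzero even integers of either sign. For $p=2$ we take $l=0$. Indeed, the left side is the quotient of the coprime integers $p/2$ and $p/2-q$, which have opposite parities, and it has absolute value greater than $1$. One subtracts the nearest even integer, inverts, and repeats. Each step interchanges the two parities, so $l$ is odd exactly when $4\mid p$. We call $(p,q)$ \emph{admissible} if
\[
b_i>0\quad\text{for every odd } i.
\]

\subsection{Lens spaces}

\begin{thm}\label{lens}
The lens space $L(p,q)$ carries a non-coorientable tight contact structure if and only if $4\mid p$ and $(p,q)$ is admissible. The structure is then unique up to isotopy. Its orientation cover is tight if and only if all the $b_i$ are positive. It is universally tight if and only if $(p,q)=(4m,2m-1)$ for some $m\geq1$.
\end{thm}

For $p\le 16$ the lens spaces which occur are the following.
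\[
\begin{array}{c|c|c|c|c}
p&4&8&12&16\\ \hline
q&1,3&3,5,7&5,7,11&5,7,9,13,15
\end{array}
\]

Let $h=|(r_0+1)\cdots(r_k+1)|$ be the number of cooriented tight structures on $L(p,q)$, where the $r_i\le-2$ are the coefficients of the negative continued fraction of $-p/q$ \cite[Theorem 2.1]{H1}. Reversing the coorientation negates the rotation numbers in the surgery description, so it fixes one structure if $h$ is odd and none if $h$ is even. The total number of tight plane fields on $L(p,q)$, up to isotopy, is therefore $\lceil h/2\rceil+1$ when $4\mid p$ and $(p,q)$ is admissible, and $\lceil h/2\rceil$ otherwise.

\subsection{Thickened tori}

A tight structure on $T^2\times I$ or $S^1\times D^2$ is non-coorientable exactly when each boundary torus has an odd number of dividing curves (Section \ref{tori}). For odd $k$ put
\[
d(k)=\binom{k}{(k-1)/2}.
\]
A \emph{diagram} on an annulus with marked boundary points is a family of disjoint properly embedded arcs whose endpoints are exactly the marked points, taken up to isotopy rel boundary.

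Let $s_i$ be the slope of the dividing curves on $T_i=T^2\times\{i\}$. If $s_0\ne s_1$, we use $SL(2,\Z)$ to arrange that $s_0=-2$ and $s_1=-p/q$ with $p>q>0$ coprime. This is possible because a Dehn twist along the slope $-2$ changes $p/(p-2q)$ by $\pm2$.

\begin{thm}\label{thick}
Suppose that $T_i$ has $k_i$ dividing curves, with $k_0$ and $k_1$ odd.
\begin{enumerate}
\item If $s_0=s_1$, the isotopy classes of tight contact structures on $T^2\times I$ correspond bijectively to the diagrams on an annulus with $k_0$ marked points on one boundary circle and $k_1$ on the other.
\item If $s_0\neq s_1$, normalize as above. There are exactly $4\,d(k_0)\,d(k_1)$ isotopy classes if $p\equiv2\pmod 4$ and $(p,q)$ is admissible, and there are none otherwise.
\end{enumerate}
\end{thm}

\subsection{Solid tori}

The meridian of $S^1\times D^2$ is $\mu=(1,0)$. Meridional dividing curves force overtwistedness. Any other slope can be written, after a change of framing, as $-p/q$ with $p\ge q>0$ coprime.

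\begin{thm}\label{solid}
Suppose that $\bdry(S^1\times D^2)$ has an odd number $k$ of dividing curves, of slope $-p/q$. There are exactly $d(k)$ isotopy classes of tight contact structures if $p\equiv 2\pmod4$ and $(p,q)$ is admissible, and there are none otherwise.
\end{thm}

\subsection{Outline of the proof}

In Section \ref{prelim} we compute the effect of a bypass on a torus with one dividing curve. It either produces an overtwisted disk or cuts off a layer which we call a \emph{slice}. In Section \ref{layering} we reduce to one dividing curve and factor tight structures into slices. The factorization is forced by the boundary slopes, and this gives the arithmetic conditions. In Section \ref{tightness} we prove that all the resulting candidates are tight, first on solid tori, then on $T^2\times I$, and finally on lens spaces.

\section{Preliminaries}\label{prelim}

\subsection{Convexity without coorientation}

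Write $w\in H^1(M;\Z/2)$ for the first Stiefel--Whitney class of $TM/\xi$. An oriented surface $\Sigma$, closed or with Legendrian boundary, is \emph{convex} if it is transverse to a contact vector field $\bdry_t$. Its dividing set $\Gamma=\{\bdry_t\in\xi\}$ is the zero set of a transverse section of $TM/\xi$. Hence $\Gamma$ is dual to $w|_\Sigma$.

The structure $\xi$ is cooriented on each component of $\Sigma\setminus\Gamma$ by $\bdry_t$, and along each dividing curve by a tangent vector of that curve. The proofs of flexibility and of Legendrian realization (\cite{Gi1}, \cite[Theorems 3.4 and 3.7]{H1}) work on these pieces one at a time, and use no global coorientation. Edge-rounding takes place in a local model in which the twisting may be a half-integer. So the following standard facts remain available.

\begin{enumerate}
\item[(C1)] Every foliation divided by $\Gamma$ is realized by a small isotopy of $\Sigma$ through convex surfaces. The classification of tight structures depends only on the dividing set of the boundary, and convex boundaries can be glued whenever their dividing sets match \cite[Theorem 3.4, Proposition 4.2]{H1}.
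\item[(C2)] If $\Gamma$ contains a contractible closed curve, and also an arc or an essential curve, then there is an overtwisted disk near $\Sigma$ and disjoint from $\bdry\Sigma$. If $\Sigma$ is an annulus and $\Gamma$ consists of arcs, then the invariant structure on $\Sigma\times\R$ is tight. This is Giroux's criterion \cite[Theorem 3.5]{H1}; for the second statement, apply it in the orientation cover.
\item[(C3)] When two convex surfaces meet along a Legendrian edge, the endpoints of their dividing sets interlace. Rounding the edge joins each endpoint to a neighboring one, always in the same direction \cite[Lemma 3.11]{H1}.
\end{enumerate}

Near a disk, or near an annulus on which $w$ vanishes, the cooriented theory applies as it stands. We need genericity of convex surfaces in just one further case.

\begin{lemma}\label{generic}
Let $A$ be an embedded annulus with $w|_A\ne0$, whose boundary curves are Legendrian and have negative twisting relative to $A$. A $C^0$--small perturbation rel boundary makes $A$ convex. Its dividing set then contains an arc joining the two boundary curves.
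\end{lemma}

\begin{proof}
Put collars of $\bdry A$ in standard form as in \cite[Proposition 3.1]{H1}, now with half-integer twisting. Let $\widetilde A$ be the preimage of $A$ in the orientation cover, and let $\tau$ be the deck involution. It suffices to make $\widetilde A$ convex, since a transverse contact vector field can then be averaged over $\tau$. By the proof just cited, it suffices to make the foliation of $\widetilde A$ Morse--Smale away from the collars.

The involution $\tau$ is free and reverses the orientation of the leaves, so it maps no leaf to itself. The usual local perturbations, which make singular points and closed leaves nondegenerate and break saddle connections, can therefore be made on $A$. Since $\widetilde A$ is planar, the Poincar\'e--Bendixson theorem excludes other recurrence.

Finally, $\Gamma_A$ has an odd number of endpoints on each boundary curve, so some arc goes across.
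\end{proof}

\subsection{Convex tori}\label{tori}

We describe slopes by primitive vectors in $\Z^2$, up to sign, and put
\[
\la(a,b),(a',b')\ra=a'b-ab'.
\]
If a convex torus has $k$ dividing curves of slope $v$, then $w(x)=k\la v,x\ra \bmod 2$. Thus $w$ is nonzero on the torus exactly when $k$ is odd, and in that case $w$ determines $v$ modulo $2$. On the boundary of a solid torus this gives $v\equiv\mu\pmod 2$. From now on $k$ is odd, except in orientation covers. We call the torus \emph{simple} if $k=1$.

In coordinates with $v=(1,0)$, (C1) lets us put the torus in the \emph{standard form} $\{t=0\}$, where
\begin{equation}\label{std}
\xi=\ker\big(\sin(\pi ky)\,dt+\cos(\pi ky)(dx+\delta\,dy)\big),\qquad (x,y)\in\R^2/\Z^2 .
\end{equation}
The dividing curves are $y\in\frac1k\Z$. The horizontal circles halfway between them are the Legendrian divides. The lines of direction $(\delta,-1)$ are the Legendrian rulings, and $\delta$ may be chosen freely.

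A \emph{layer} is a contact $T^2\times I$ with convex boundary. Two layers, or two solid tori, are \emph{isomorphic} if, after adjusting their boundaries by (C1), they are contactomorphic by a map which is the identity on $H_1(T^2)$. Attaching an invariant collar does not change the isomorphism class.

A diffeomorphism of a simple torus which preserves $\Gamma$ and is the identity on homology is isotopic to the identity through such diffeomorphisms. By (C1) this has two consequences. Gluing along a simple torus is well defined on isomorphism classes. Also, an isomorphism between two structures with the same simple boundary can be taken to be the identity on the boundary.

\subsection{Bypasses}

A bypass $B$ is a half-disk attached to a convex surface along a Legendrian arc which meets $\Gamma$ at its endpoints and at one interior point; see \cite[Section 3.4]{H1}. Our attaching arcs are always embedded. So $B$ has a ball neighborhood, on which $\xi$ is coorientable, and the following facts apply \cite{H1,H3}.

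\begin{enumerate}
\item[(B1)] Let $B\subset M$ be attached to a boundary torus $T$. A neighborhood of $T\cup B$ is a layer, the \emph{bypass layer}, which is determined by the isotopy class of the attaching arc among such arcs. We write $M_B$ for its complement. Up to an invariant collar, $M_B$ is the complement of a small neighborhood of $B$. Disjoint bypasses may be removed in either order.
\item[(B2)] View $T$ from outside and draw the attaching arc vertically. A disk around the arc meets $\Gamma$ in three horizontal strands $L_iR_i$, running from left to right and numbered from the top. On $\bdry M_B$ they are replaced by $L_1L_2$, $R_1L_3$ and $R_2R_3$.
\item[(B3)] Suppose that a ruling of $T$ meets $\Gamma$ at least four times and lies in the boundary of a surface $\Sigma$ with a tight neighborhood. Suppose that $\Sigma$ is a disk, or an annulus with $w|_\Sigma=0$ whose other boundary curve is a ruling or divide of another convex torus and meets its dividing set fewer times. Then every neighborhood of $\Sigma$ contains a bypass along an arc of the ruling \cite[Lemma 3.16, Proposition 3.17]{H1}.
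\end{enumerate}

\begin{lemma}[Bypass computation]\label{bypass}
Let $T\subset\bdry M$ have the form \eqref{std}, with $M$ on the side $t\le0$, and let $B$ be a bypass along an arc of a ruling.
\begin{enumerate}
\item If $k\ge3$, the new boundary torus has $k-2$ dividing curves of the same slope.
\item If $k=1$ and $0<\delta<\frac12$, the new boundary torus is simple, of slope $(1,-4)$.
\item If $k=1$ and $\frac12<\delta<1$, then $M_B$ is overtwisted.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the arc meets three distinct consecutive dividing curves, and (B2) joins them into one.

Let $k=1$. Lift the arc to the plane so that it meets $\Gamma$ at $P_1=(0,0)$, $P_2=(\delta,-1)$ and $P_3=(2\delta,-2)$. Outside the disk of (B2), the curve $\Gamma$ consists of three arcs.

If $\delta<\frac12$, these arcs are
\[
e_1\colon R_1\to L_2+(0,1),\qquad e_2\colon R_2\to L_3+(0,1),\qquad e_3\colon R_3\to L_1+(1,-2).
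\]
The new dividing set is a single curve, which visits $L_1,L_2,R_1,L_3,R_2,R_3$ in this order. It runs backwards along $e_1$ and $e_2$ and forwards along $e_3$. Its class is $-(0,1)-(0,1)+(1,-2)=(1,-4)$.

If $\delta>\frac12$, the outer arcs join $R_1$ to $L_3$, $R_3$ to $L_2$, and $R_2$ to $L_1$. The new dividing set has two components. Their total class is nonzero modulo $2$, so exactly one of them is contractible. Now apply (C2).
\end{proof}

A Dehn twist along $\Gamma$ changes $\delta$ by $1$. So the lemma covers all rulings which meet $\Gamma$ at least three times.

\subsection{Slices}

A \emph{frame} is a pair $(v,c)$ in $\Z^2$ with $\la v,c\ra=2$ and $v\equiv c\pmod 2$. Then $v$ and $(v+c)/2$ form a basis, so $SL(2,\Z)$ acts simply transitively on frames. The frames with first entry $v$ are the pairs $(v,c+bv)$ with $b$ even. Each frame defines an \emph{arrow}
\[
v\longrightarrow v+2c .
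\]
The bypass layer of Lemma \ref{bypass}(2) does not depend on $\delta\in(0,\frac12)$. Its inner and outer slopes form the arrow $(-1,4)\to(1,0)$, with $c=(1,-2)$. Transporting it by $SL(2,\Z)$ gives a layer for each arrow, which we call its \emph{slice}. Changing the signs of both vectors does not change the slice.

A \emph{path} is a finite sequence of consecutive arrows, and its \emph{stack} is the union of the corresponding slices. The stack of a path of length zero is an invariant layer.

\begin{lemma}[Descent]\label{descent}
Let $T\subset\bdry M$ be simple of slope $v'$, with rulings of slope $r$, and suppose that $N=|\la r,v'\ra|\ge3$. There is at most one arrow $v\to v'$ with $|\la r,v\ra|<N$. If there is one, its slice is the bypass layer of every ruling arc. If there is none, $M_B$ is overtwisted for every bypass $B$ along a ruling arc.
\end{lemma}

\begin{proof}
Take $v'=(1,0)$ and $r=(a,-N)$ with $0<a<N$. Then $\delta=a/N\neq\frac12$. The arrows into $v'$ start at the vectors $v=(-1-4m,4)$, $m\in\Z$, and $|\la r,v\ra|=|(1+4m)N-4a|$. This is less than $N$ exactly when $m=0$ and $a<N/2$. Apply Lemma \ref{bypass}.
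\end{proof}

\section{Layering of $T^2\times I$ and $S^1\times D^2$}\label{layering}

\subsection{Neighborhoods of Legendrian knots}

A Legendrian knot on which $w\ne0$ has twisting $-j/2$ relative to a framing, with $j$ odd. For a suitable framing, it has arbitrarily thin \emph{standard neighborhoods} modeled on
\[
\big(\R/\Z\times D^2,\ \ker(\sin(\pi z)\,dx+\cos(\pi z)\,dy)\big).
\]
This model is tight, since its universal cover lies in the standard $\R^3$. The radial contact vector field shows that its boundary is simple. In a framing with twisting $-j/2$ the boundary slope is $(j,-2)$, and we denote the neighborhood by $U_j$. Adding a zigzag to the core gives an inclusion $U_{j+2}\subset U_j$.

\begin{lemma}\label{nbhd}
Up to isotopy, $U_j$ is the only tight solid torus with simple boundary of slope $(j,-2)$.
\end{lemma}

\begin{proof}
A convex meridian disk bounded by a ruling has exactly one dividing arc. By (C1), any two tight structures can be made to agree near this disk and the boundary. What remains is a ball, on which the tight structure is unique rel boundary \cite{E}.
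\end{proof}

\begin{lemma}\label{thicken}
Let $A$ be a convex annulus with Legendrian boundary, with $w|_A\neq0$ and no closed dividing curve. After rounding edges, its invariant neighborhood $A\times I$ is a standard neighborhood.
\end{lemma}

\begin{proof}
The neighborhood is tight by (C2). By (C3), on each of the two sides $\bdry A\times I$ the dividing set joins each endpoint of $\Gamma_A\times\{0\}$ to the next endpoint of $\Gamma_A\times\{1\}$. Let $a\subset A\setminus\Gamma_A$ be parallel to a dividing arc which goes across $A$. Then the meridian $\bdry(a\times I)$ meets the dividing set exactly twice, once on each side.

By tightness no dividing curve is contractible or meridional. Each is congruent to $\mu$ modulo $2$, and so meets the meridian at least twice. Hence there is just one, and Lemma \ref{nbhd} applies.
\end{proof}

\subsection{Equal slopes}

\begin{proof}[Proof of Theorem \ref{thick}(1)]
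Put both boundary tori in the form \eqref{std} with $\delta=0$, and let $A=\{x=0\}$. Mark the points where $\bdry A$ meets the Legendrian divides.

Every diagram $\Lambda$ is the dividing set of $A$ for some $x$--invariant structure $\xi_\Lambda$ with the given boundary germs. To see this, use \cite[Lemma 5.7]{H1} to choose an invariant contact form $\beta+u\,dx$ on the double cover which realizes the lifted diagram. Rescale it so that $\tau^*u=-u$. The contact condition is convex in $\beta$, so we may replace $\beta$ by $(\beta-\tau^*\beta)/2$, and then the plane field descends. By (C2), $\xi_\Lambda$ is tight.

Conversely, let $\xi$ be tight, and make $A$ convex by Lemma \ref{generic}. Some dividing arc goes across, so a closed dividing curve would be contractible, which (C2) excludes. Hence $\Gamma_A$ is a diagram $\Lambda$. By (C1) we may assume that $\xi=\xi_\Lambda$ near $A$. By Lemmas \ref{thicken} and \ref{nbhd}, the two structures are isotopic on the remaining solid torus.

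Finally, an isotopy from $\xi_\Lambda$ to $\xi_{\Lambda'}$ lifts to the double cover. There the diagram is an isotopy invariant, by Honda's classification of nonrotative structures \cite[Theorem 2.2(4)]{H1}. So the lifted diagrams agree, and $\Lambda=\Lambda'$.
\end{proof}

When $k_0=k_1=1$, all diagrams are related by Dehn twists of $A$. Thus \emph{a tight layer with simple boundary and equal slopes is isomorphic to an invariant layer}.

\subsection{Outer layers}\label{outer}

In this section $M$ is a tight solid torus, or a tight layer with distinct boundary slopes, and $T$ is a boundary torus with $k$ dividing curves. An \emph{outer layer} is a collar of $T$ whose other boundary is a simple torus of the same slope.

An outer layer has a diagram, with $k$ points on one circle and one point on the other, which is well defined up to Dehn twists. We call this its \emph{type}. If $k=2n+1$, there are $k$ choices for the arc which goes across and $\frac1{n+1}\binom{2n}{n}$ choices for the remaining arcs. So there are $d(k)$ types.

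\begin{prop}\label{reduce}
Outer layers exist, and all outer layers of $(M,\xi)$ along $T$ have the same type. The number of isotopy classes of tight structures is $d(k)$ times the number obtained when $T$ is replaced by a simple torus of the same slope.
\end{prop}

\begin{proof}
If $k\geq3$, apply (B3) to a meridian disk, or to an annulus from a ruling of $T$ to a Legendrian divide of the other boundary torus. By Lemma \ref{bypass}(1) the resulting bypass lowers $k$ by $2$. Repeating this gives an outer layer.

Let $N$ be an outer layer with diagram $\Lambda$. A \emph{cap} for $\Lambda$ is an $x$--invariant layer $C$, attached to $T$ from outside and with simple outer boundary, such that the diagram of $N\cup C$ is a single arc. Caps exist: one repeatedly joins two adjacent endpoints which do not belong to the same arc. Since $N\cup C$ is invariant, $M\cup C$ is isomorphic to $M\setminus N$ and is tight.

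Let $\Lambda'$ be a different type. We claim that some cap for $\Lambda$ forms a closed curve with $\Lambda'$. Choose an arc of $\Lambda'$ which joins adjacent points $i$ and $i+1$. If it is not an arc of $\Lambda$, begin the cap by joining $i$ to $i+1$. If it is, begin by joining $i+1$ to $i+2$. This deletes the common arc from both diagrams and leaves them distinct, so the claim follows by induction on $k$. The closed curve is contractible, because some arc goes across. If $M$ had an outer layer of type $\Lambda'$, then $M\cup C$ would be overtwisted by (C2). This proves that the type is unique.

Now fix a model $N$ of each type, and a cap $C$ for which $N\cup C$ is isotopic rel boundary to the invariant layer. Attaching $N$ along a simple boundary torus preserves tightness, and attaching $C$ afterwards recovers the original isotopy class. So attaching $N$ is injective on isotopy classes. By uniqueness of collars, its image consists of all the tight structures of that type.
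\end{proof}

For cooriented structures the type of an outer layer is not unique \cite{H1e}. The difference here is that parity always forces an arc to go across.

\subsection{Factoring into slices}

\begin{prop}[Factoring]\label{factor}
\begin{enumerate}
\item A tight layer with simple boundary is isomorphic to a stack, whose path is determined by the two boundary slopes.
\item A tight solid torus with simple boundary is isomorphic to the union of some $U_j$ and a stack, both determined by the boundary slope.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $r$ and $v'$ be the slopes of $T_0$ and $T_1$. We induct on the even number $N=|\la r,v'\ra|$. If $N=0$, the layer is invariant.

Suppose that $N=2$. Choose coordinates with $v'=(1,0)$ and $r=(1,-2)$, and give both tori rulings of slope $(3,-4)$. These rulings meet the dividing sets of $T_1$ and $T_0$ in four and two points respectively, and $w$ vanishes on them. By (B3) there is a bypass along $T_1$ with $\delta=\frac34$. This contradicts tightness, by Lemma \ref{bypass}(3).

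If $N\ge4$, apply (B3) to an annulus from a ruling of slope $r$ on $T_1$ to a Legendrian divide of $T_0$. By Lemma \ref{descent}, the bypass cuts off a slice which is determined by $r$ and $v'$, and $N$ decreases.

(2) The number $N=|\la\mu,v'\ra|$ is even. It is nonzero, since a meridional Legendrian divide would bound an overtwisted disk. If $N=2$, use Lemma \ref{nbhd}. Otherwise apply (B3) to a meridian disk, use Lemma \ref{descent} with $r=\mu$, and induct.
\end{proof}

\begin{cor}\label{slice}
The layer $U_j\setminus U_{j+2}$ is the slice of the arrow $(j+2,-2)\to(j,-2)$. In particular, every slice is tight.
\end{cor}

\begin{proof}
This layer is tight and has $N=4$. In Lemma \ref{descent} we must have $a=1$, so one step of the induction reaches $N=0$. All slices are related by $SL(2,\Z)$.
\end{proof}

\subsection{Continued fractions}

\begin{lemma}\label{arith}
Let $p>q>0$ be coprime, and let $x=(q,-p)$.
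\begin{enumerate}
\item There is a path from some $(j,-2)$, with $j$ odd, to $\pm x$ if and only if $p\equiv2\pmod4$ and $(p,q)$ is admissible. In that case there is one with $j=1$.
\item There is a path from some $(j,-2)$, with $j$ odd, to a vector $v$ with $|\la v,x\ra|=2$ if and only if $4\mid p$ and $(p,q)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_0=(j,-2)$ and $x_{-1}=(-1,0)$. The frames $(v,c)$ for which there is a path from $x_0$ to $v$ are exactly those obtained from the frame $(x_0,x_{-1})$ by the moves
\[
c\mapsto c+bv\quad(b\text{ even},\ b\neq0),\qquad v\mapsto v+bc\quad(b\text{ even},\ b>0).
\]
Part (1) asks that $\pm x$ occur as $v$. Part (2) asks that it occur as $c$, because two primitive vectors with determinant $\pm2$ are congruent modulo $2$.

Consecutive moves of the same kind combine or cancel, and an initial move of the second kind only changes $j$. So we may assume that the two kinds alternate, starting with the first. The vectors produced are
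\begin{equation}\label{rec}
x_{i+1}=b_ix_i+x_{i-1},
\end{equation}
where the $b_i$ are even and nonzero, and positive for odd $i$. The vector $x_l$ occurs as $v$ for even $l$ and as $c$ for odd $l$. Since $p\neq0$, we may ignore $x_{-1}$.

For $l\geq0$ we have $x_l=Ax_0+Bx_{-1}=(jA-B,-2A)$, where $A/B$ is the right side of \eqref{cf}. Thus $x_l=\pm x$ if and only if $2q/p=j-B/A$. Since $|B/A|<1$ and $0<2q/p<2$, this holds if and only if $j=1$ and $A/B=p/(p-2q)$. Recall that $l$ is odd exactly when $4\mid p$.
\end{proof}

\section{Tightness}\label{tightness}

\subsection{Exchanging bypasses}

\begin{lemma}[Exchange]\label{exchange}
Let $M$ be a contact solid torus, not assumed tight, with simple boundary $T$ in standard form, whose rulings meet $\Gamma$ at least three times. Let $B$ and $B'$ be disjoint bypasses along ruling arcs $\alpha$ and $\alpha'$. If $M_B$ is tight, then so is $M_{B'}$.
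\end{lemma}

\begin{proof}
By Lemma \ref{descent}, both bypass layers are slices of the same arrow. So $\bdry M_B$ and $\bdry M_{B'}$ are simple, of the same slope $v$. Let $M''$ be the result of removing both bypasses. Then
\[
M_B=M''\cup Z,\qquad M_{B'}=M''\cup Z',
\]
where $Z$ is the layer of $B'$ in $M_B$, and $Z'$ is the layer of $B$ in $M_{B'}$. Both $M''$ and $Z$ are tight.

\smallskip
\noindent\textbf{Case 1: $\bdry M''$ is simple.} The arcs $\alpha$ and $\alpha'$ are parallel segments of equal length, with midpoints on $\Gamma$. Rotate $T$ by $\pi$ about a point of $\Gamma$ halfway between these midpoints. This preserves $\Gamma$ and the orientation of $T$, and interchanges $\alpha$ and $\alpha'$. So it carries the dividing set and attaching arc which define $Z$ to those which define $Z'$. By (B1), $Z'$ is tight.

Now $Z$ and $Z'$ are tight layers with simple boundary and the same slopes. They are isomorphic by Proposition \ref{factor}(1). Hence $M_{B'}$ is isomorphic to $M_B$.

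\smallskip
\noindent\textbf{Case 2: $\bdry M''$ has at least three dividing curves.} The move (B2) is undone by its mirror image, performed along an arc which crosses the three new strands. On $\bdry M''$ this arc passes through at most two of the annuli between dividing curves. The core of a third annulus is therefore disjoint from the dividing set of $\bdry M_B$. So $\bdry M''$ also has slope $v$.

By Proposition \ref{reduce} we can write $M''=M_0\cup N$, with $N$ an outer layer. The layer $N\cup Z$ is tight, with simple boundary and equal slopes, so it is invariant. Hence $M\setminus M_0$ is isomorphic to a single slice, and it is tight by Corollary \ref{slice}. Its sublayer $N\cup Z'$ is then tight, with simple boundary and equal slopes, so it too is invariant. Thus $M_{B'}$ is isomorphic to $M_0$, which is tight.
\end{proof}

\subsection{Solid tori}

\begin{thm}\label{stacks}
The union of $U_j$ with the stack of any path starting at $(j,-2)$ is tight.
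\end{thm}

\begin{proof}
We induct on the length of the path $v_0\to\cdots\to v_m$. The case $m=0$ is clear. Let $m\geq 1$, and let $M$ be the union.

\smallskip
\noindent\textbf{Step 1.} We first identify the last slice. Put $v_{-1}=(j+2,-2)$, and write $v_{i+1}=v_i+2c_i$. Both $(v_i,c_{i-1})$ and $(v_i,c_i)$ are frames, so $c_i-c_{i-1}$ is an even multiple of $v_i$. Hence
\[
v_{i+1}+v_{i-1}=a_iv_i,\qquad a_i\equiv2\pmod4 .
\]
If $a_0=2$, then $v_1=(j-2,-2)$. By Corollary \ref{slice}, $U_j$ and the first slice together form $U_{j-2}$, and we are done by induction.

Assume that $a_0\ne2$, and let $N_i=|\la\mu,v_i\ra|$. Then $N_0=2$, $N_1=2|a_0-1|\ge6$, and $N_{i+1}\ge2N_i-N_{i-1}$. So $N_m>N_{m-1}$ and $N_m\ge6$. Give $\bdry M$ meridional rulings. By Lemma \ref{descent}, the last slice is the layer of a bypass $B_{-1}$ along a ruling arc. By induction, $M_{B_{-1}}$ is tight.

\smallskip
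\noindent\textbf{Step 2.} Suppose that the interior of $M$ contains an overtwisted disk $\Delta$. Fiber $M$ by meridian disks $D_s$, $s\in\R/\Z$, bounded by rulings, with $D_0$ disjoint from $B_{-1}$. Since $\Delta$ lies in a ball, there is a smooth isotopy $\phi_t$ of $M$, fixed on the boundary, such that $\phi_0$ is the identity and $\phi_1(D_0\cup D_{1/2})$ misses $\Delta$. For large $n$, put
\[
E_i=\phi_{i/n}(D_{i/2}),\qquad 0\le i\le n.
\]
Then $E_i\cap E_{i+1}=\emptyset$. Choose compact neighborhoods $O_i$ of the $E_i$ such that consecutive ones are disjoint, $O_0$ misses $B_{-1}$, and $O_n$ misses $\Delta$.

\smallskip
\noindent\textbf{Step 3.} We construct bypasses $B_i\subset O_i$ along ruling arcs, with $M_{B_i}$ tight. Suppose that $B_{i-1}$ has been found. The set $O_i$ is disjoint from $B_{i-1}$, so it is tight. By (B3), applied to $E_i$, it contains a bypass $B_i$ along a ruling arc. By the Exchange Lemma, $M_{B_i}$ is tight.

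Finally, $B_n$ misses $\Delta$, so $M_{B_n}$ is overtwisted. This is a contradiction.
\end{proof}

\begin{cor}\label{glue}
The union of a tight solid torus with simple boundary and a tight layer with simple boundary is tight. Every stack is tight.
\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{factor} and Theorem \ref{stacks}. For the second, choose coordinates in which the path starts at $(1,-2)$, and attach $U_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solid}]
If $p$ is odd there is no contact structure with this boundary, since $w(\mu)=0$. Let $p$ be even. By Proposition \ref{reduce} we may assume that $k=1$. Proposition \ref{factor}(2), Theorem \ref{stacks} and Lemma \ref{arith}(1) show that a tight structure exists exactly under the stated conditions, and that it is unique up to isomorphism. A diffeomorphism of the solid torus which fixes the boundary is isotopic to the identity rel boundary. So the structure is unique up to isotopy.
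\end{proof}

\subsection{Thickened tori}\label{slides}

\begin{proof}[Proof of Theorem \ref{thick}(2)]
By Proposition \ref{reduce} we may assume that $k_0=k_1=1$. Proposition \ref{factor}(1), Corollary \ref{glue} and Lemma \ref{arith}(1) show that a tight structure $\xi$ exists exactly under the stated conditions, and that it is unique up to diffeomorphisms fixing the boundary. It is the stack of a path $v_0\to v_1\to\cdots$ of positive length.

Every diffeomorphism of $T^2\times I$ which fixes the boundary is isotopic to a \emph{slide} $(z,t)\mapsto(z+f(t)e,t)$, where $e\in\Z^2$ and $f$ increases from $0$ to $1$. A slide can be supported near any torus parallel to the boundary. We must show that the stabilizer in $\Z^2$ of the isotopy class of $\xi$ has index $4$.

Near a convex torus of slope $v$, the slide by $v$ does not change the diagram. By Theorem \ref{thick}(1), the stabilizer contains $v_0$ and $v_1$. In coordinates with $v_0=(1,0)$, these generate $\Z\times4\Z$. It remains to show that the slide by $(0,n)$ changes the isotopy class unless $4\mid n$.

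Regard $\xi$ as a map to $\RP^2$, using the coordinate frame. Its restriction to the annulus $\{x=0\}$ is a path in the space $\mathcal L$ of noncontractible free loops in $\RP^2$. The homotopy class of this path rel endpoints is an isotopy invariant. If $T_0$ has the form \eqref{std} with $\delta=0$, the path starts at the closed geodesic $y\mapsto[\cos\pi y:0:\sin\pi y]$. Let $\rho$ be the loop in $\mathcal L$ which rotates the parametrization of this geodesic once. Pulling back by the slide by $(0,n)$, supported near $T_0$, prefixes the path with $\rho^n$.

The closed geodesics define a map from the unit tangent bundle of $\RP^2$ to $\mathcal L$, which is a map of fibrations over $\RP^2$. It induces an isomorphism on $\pi_1$ of the connected fibers, because the half great circles between two antipodal points sweep out $S^2$ with degree $\pm1$. By the five lemma, $\pi_1(\mathcal L)$ is the fundamental group of the unit tangent bundle, namely $\Z/4$. The loop $\rho$ has nontrivial image in $\pi_1(\RP^2)$, so it is a generator. Hence $\rho^n$ is trivial only if $4\mid n$.
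\end{proof}

\subsection{Lens spaces}

Write $L=L(p,q)=V_0\cup V_1$, where the meridians of $V_0$ and $V_1$ are $\mu=(1,0)$ and $\mu'=(q,-p)$ on $\bdry V_0$. A \emph{core} will mean a knot isotopic to the core of $V_1$. It generates $H_1(L)$, so $w$ is nonzero on it whenever $\xi$ is non-coorientable.

\begin{prop}\label{fill}
Let $\xi$ be a non-coorientable contact structure on $L$. If a standard neighborhood of some Legendrian core has tight exterior, then $\xi$ is tight.
\end{prop}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[$(*)$] Let $W$ be a standard neighborhood of a Legendrian core, with tight exterior. If $K\subset\operatorname{int}W$ is Legendrian and is isotopic in $W$ to the central circle, then $L\setminus K$ is tight.
\end{itemize}
Indeed, let $U\subset \operatorname{int} W$ be a standard neighborhood of $K$. Then $W\setminus U$ is a tight layer with simple boundary, so $L\setminus U$ is tight by Corollary \ref{glue}. We can take $U$ arbitrarily thin.

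Suppose that $\Delta$ is an overtwisted disk. Choose a smooth isotopy of a thin ribbon which starts along the given core and ends disjoint from $\Delta$. Sample the isotopy finely, using the two edges of the ribbon alternately. This gives cores $K_0,\dots,K_n$ such that consecutive ones cobound embedded annuli, $K_0$ is the given core, and $K_n$ misses $\Delta$. Replace each $K_i$ by a Legendrian approximation in a thin tube around it, with enough zigzags to make its twisting negative relative to the adjacent annuli. By $(*)$, $L\setminus K_0$ is tight.

Assume that $L\setminus K_i$ is tight. By Lemma \ref{generic}, the annulus between $K_i$ and $K_{i+1}$ can be made convex, with a dividing arc going across. By (C2) it has no closed dividing curve. Extend it slightly beyond its boundary and thicken it. By Lemma \ref{thicken} we obtain a standard neighborhood $W$, in which both $K_i$ and $K_{i+1}$ are isotopic to the central circle. The exterior of $W$ lies in $L\setminus K_i$, so it is tight. By $(*)$, $L\setminus K_{i+1}$ is tight.

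Thus $L\setminus K_n$ is tight, although it contains $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lens}: existence and uniqueness]
Let $\xi$ be tight and non-coorientable, and take $V_1$ to be a standard neighborhood of a Legendrian core. Then $V_0$ is a tight solid torus whose boundary is simple, of a slope $v$ with $|\la v,\mu'\ra|=2$. By Proposition \ref{factor}(2) and Lemma \ref{arith}(2), $4\mid p$ and $(p,q)$ is admissible.

Conversely, under these conditions Lemma \ref{arith}(2) and Theorem \ref{stacks} give a tight structure on $V_0$ with simple boundary of such a slope $v$. Extend it over $V_1$ by a standard neighborhood. The result is non-coorientable, and it is tight by Proposition \ref{fill}.

Given two non-coorientable tight structures, choose a Legendrian core for each. Both twisting numbers lie in $\frac12+\Z$, so we can make them equal by adding zigzags. After an isotopy the two structures agree on a common standard neighborhood $V_1$. By Theorem \ref{solid} they are isotopic on $V_0$ rel boundary.
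\end{proof}

\subsection{The orientation cover}

We use the cooriented classification in the following form \cite[Section 4.6, Proposition 5.1]{H1}. Join standard neighborhoods of the two cores of a lens space by basic slices, along the shortest Farey path from one meridian to the other. The result is tight for every choice of signs of the basic slices. It is universally tight exactly when all the signs agree.

\begin{proof}[Proof of Theorem \ref{lens}: the remaining statements]
The preimage of the Heegaard torus has lattice $\ker w$, of which every frame is a basis. By Corollary \ref{slice}, the preimage of a slice $v\to v+2c$ lies between two standard neighborhoods of Legendrian knots, one inside the other. So it is minimally twisting, and consists of two basic slices with slopes $v$, $v+c$, $v+2c$. The deck involution acts trivially on homology and reverses the coorientation. Hence the relative Euler class vanishes, and the two basic slices have opposite signs.

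Build $\xi$ from the path \eqref{rec} given by $b_0,\dots,b_{l-1}$. It has no slices if $l=1$, and at least one if $l\ge3$. The orientation cover consists of two standard neighborhoods joined by basic slices, along a Farey path $y_0=\mu,y_1,\dots,y_m=\pm\mu'$ in $\ker w$. Here $\la y_i,y_{i+1}\ra=2$. Write $y_{i-1}+y_{i+1}=e_iy_i$. If $l=1$, the only coefficient $e_i$ is $b_0$. If $l\geq3$, the coefficients are
\[
b_0+1,\quad b_2+2,\quad b_4+2,\quad\dots,\quad b_{l-3}+2,\quad b_{l-1}+1,
\]
separated by strings of $2$'s.

Suppose that all the $b_i$ are positive. Then all $e_i\ge2$, the path is the shortest one, and the cover is tight. It is universally tight exactly when there are no slices. This means that $l=1$ and $b_0=2m>0$, that is, $(p,q)=(4m,2m-1)$.

Suppose instead that some $b_i$ is negative. Then either some coefficient is negative, or some coefficient other than the first and last is zero. In both cases the path turns through an angle greater than $\pi$. Stabilizing the two Legendrian cores in the cover adds basic slices whose slopes approach the two meridians. We obtain a union of basic slices which turns through more than $\pi$. By \cite[Corollary 4.8]{H1} it contains a convex torus of slope $\mu$, so the cover is overtwisted.
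\end{proof}

\section{Remarks and questions}

All three possibilities in Theorem \ref{lens} occur.
\begin{itemize}
\item On $L(4m,2m-1)$ the structure is universally tight.
\item On $L(24,7)$ the coefficients are $2,2,2$. The orientation cover is a virtually overtwisted tight structure on $L(12,7)$.
\item On $L(4m,2m+1)$ the only coefficient is $-2m$, and on $L(4m,4m-1)$ the coefficients are $-2,2,-2,\dots,-2$. These structures are tight, with overtwisted orientation covers.
\end{itemize}
So the fillability statement in \cite[Theorem 2.1]{H1} does not extend to non-coorientable structures, even after passing to the orientation cover.

The proof of Theorem \ref{stacks} needs meridian disks to supply bypasses, and we do not know how far its conclusion extends.

\begin{quest}
Let $(M,\xi)$ be any tight contact manifold with a simple boundary torus. Does attaching a slice preserve tightness?
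\end{quest}

\begin{quest}
Is there a Floer-theoretic invariant of non-coorientable contact structures which detects the tightness of the structure on $L(4,3)$?
\end{quest}

\end{document}
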